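# The optimal growth threshold for the critical Choquard equation in the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alves, Cassani, Tarsi and Yang proved that the planar Choquard equation with a positive periodic potential has a ground state when $\lim_{s\to\infty}sf(s)F(s)e^{-8\pi s^2}$ exceeds an explicit constant. We find the optimal constant in terms of the Robin function of $-\Delta+W$. Above it, a ground state exists, also when $0$ lies in a spectral gap. At and below it, there are admissible nonlinearities with no nontrivial solution of energy up to the compactness level. For constant potentials there are such nonlinearities with no nontrivial solution at all. The same constant governs the semiclassical problem.

## 1. Introduction

Let $0<\mu<2$, $\sigma=(4-\mu)/4$ and $F(s)=\int_0^sf$. We study

$$-\Delta u+W(x)u=\big(|x|^{-\mu}*F(u)\big)f(u),\qquad u\in H^1(\mathbb R^2).\tag{1.1}$$

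Write $P=P_u=|x|^{-\mu}*F(u)$ and

$$Q(u)=\int|\nabla u|^2+Wu^2,\qquad D(u)=\int PF(u),\qquad T(u)=\int Pf(u)u .$$

The energy is $\Phi=\frac12(Q-D)$. A *ground state* is a solution of least energy among all nontrivial solutions.

### Known results

Alves, Cassani, Tarsi and Yang [1, Theorem 1.3] take $W$ continuous, positive and periodic, and assume:

**(A)** $f=0$ on $(-\infty,0]$ and $0\le f\le Ce^{4\pi s^2}$; $0<s^qF\le M_0f$ for large $s$, with $q\in(0,1]$; $f\sim C_ps^p$ at $0^+$, with $p>(2-\mu)/2$; and $sf>KF$ for $s>0$, with $K>1$.

With $W_\rho=\sup_{B_\rho}W$ as in [1, Section 2], they obtain a ground state if

$$\lim_{s\to\infty}\frac{sf(s)F(s)}{e^{8\pi s^2}}>\mathcal W:=\frac{(4-\mu)^2}{16\pi^2(2-\mu)(3-\mu)}\inf_{\rho>0}\frac{e^{\sigma W_\rho\rho^2}}{\rho^{4-\mu}}.\tag{1.2}$$

This is a nonlocal form of the condition of de Figueiredo, Miyagaki and Ruf [7]. For increasing $f$, they also obtain concentrating semiclassical ground states [1, Theorem 1.4].

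Qin and Tang [15] later found a nontrivial solution when $0$ lies in a spectral gap and $|f|$ behaves like $e^{4\pi s^2}$. Zhang, Liao, Tang and Qin [18] obtained semiclassical ground states under a refined lower bound for $f(s)e^{-4\pi s^2}$. These are all sufficient conditions. To my knowledge, neither the optimal constant nor the need for any positive constant was known.

### New results

Our assumptions are the following.

- **(W)** $W\in L^\infty$ is $\mathbb Z^2$-periodic, and $0$ is not in the spectrum of $L=-\Delta+W$.
- **(H1)** $f\in C(\mathbb R)$, $f(s)=o(|s|^{2\sigma-1})$ at $0$, and $f(s)=O(e^{\alpha s^2})$ for every $\alpha>4\pi$.
- **(H2)** $sf(s)\ge KF(s)\ge0$ for some $K>1$.
- **(H3)** For every $\delta>0$, $F(s)\le\delta sf(s)$ when $|s|$ is large.

Condition (A) implies (H1)–(H3). Put

$$\beta(f)=8\pi\liminf_{s\to+\infty}s^2F(s)^2e^{-8\pi s^2}.$$

By l'Hôpital's rule, $\beta(f)\ge\liminf sfFe^{-8\pi s^2}$ and $\beta(f)\ge\frac1{8\pi}(\liminf fe^{-4\pi s^2})^2$.

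Let $G$ be the Green function of $L$, and let $\mathcal R(x,y)=G(x,y)+\frac1{2\pi}\log|x-y|$ be its regular part. Define

$$r_W=\max_xe^{2\pi\mathcal R(x,x)},\qquad \boxed{\ \beta_*(W)=\frac{(4-\mu)(2-\mu)}{8\pi^2\,e^{3-\mu/2}\,r_W^{4-\mu}}\ }$$

For constant $W>0$ we have $r_W=2e^{-\gamma}/\sqrt W$, where $\gamma$ is Euler's constant.

**Theorem 1 (existence).** *Assume (W), (H1)–(H3) and $\beta(f)>\beta_*(W)$. Then (1.1) has a ground state $u$, and $0<\Phi(u)<\sigma/2$. If $L>0$ and $f=0$ on $(-\infty,0]$, then $u>0$.*

**Theorem 2 (optimality).** *Assume (W) and let $0<\beta\le\beta_*(W)$. There is a continuous $f$ satisfying (A), strictly increasing on $(0,\infty)$, with $\lim sfFe^{-8\pi s^2}=\beta(f)=\beta$, such that:*

*(a) equation (1.1) has no nontrivial solution with $\Phi(u)\le\sigma/2$;*

*(b) if $W$ is constant, (1.1) has no nontrivial solution at all.*

*For $\beta<\beta_*(W)$ one can take $f(s)=\sqrt{8\pi\beta}\,\min\{1,s_+/S\}^{24}e^{4\pi s^2}$ with $S$ large.*

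**Theorem 3 (semiclassical states).** *Let $V$ be continuous, with $0<V_0=\inf V<V_\infty=\liminf_{|x|\to\infty}V<\infty$. Consider (1.1) with $W(x)=V(\varepsilon x)$, which is the rescaled semiclassical equation of [1]. Let $f$ be nondecreasing, vanish on $(-\infty,0]$, and satisfy (H1)–(H3).*

*If $\beta(f)>\beta_*(V_0)$, there is a positive ground state for all small $\varepsilon$, and its maximum points $x_\varepsilon$ satisfy $V(\varepsilon x_\varepsilon)\to V_0$. For the $f$ of Theorem 2(b) with $W=V_0$, there is no nontrivial solution of energy at most $\sigma/2$, for any $\varepsilon$.*

Theorem 2 concerns the optimality of the constant. It does not say that every $f$ with $\beta(f)\le\beta_*$ fails to give a solution. For nonconstant $W$ it does not exclude solutions of higher energy.

**Comparison with (1.2).** Let $W>0$, and let $G_0$ be the Dirichlet Green function of $-\Delta$ on $B_\rho$. The maximum principle gives $G(\cdot,0)\ge G_0(\cdot,0)-W_\rho\int G_0(\cdot,y)G_0(y,0)\,dy$. Hence $r_W\ge\rho e^{-W_\rho\rho^2/4}$, and

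$$\frac{\mathcal W}{\beta_*(W)}\ge\frac{(4-\mu)e^{3-\mu/2}}{2(2-\mu)^2(3-\mu)}>\frac{e^3}6>3 .$$

For $W=1$ and $\mu=1$, we have $\mathcal W\approx0.045$ and $\beta_*\approx0.0022$.

**Sources of ideas.** Green-function test functions come from Carleson–Chang [5] and Flucher [9]. Sequences of Carleson–Chang type were used for local equations in [6]. Nonexistence for a local equation on a disc is in [8], and sharp thresholds for local Trudinger–Moser maximization are in [11]. Gao [10] combined the sharp Hardy–Littlewood–Sobolev (HLS) inequality with Flucher's formula to compute the concentration level of an exponential Riesz functional on bounded domains. The same combination is used in Section 4. We also use a Cauchy–Schwarz argument as in [2], truncations as in [3], and moving planes as in [14].

## 2. Preliminaries

**The Riesz form.** Let $\mathcal B(g,h)=\iint g(x)h(y)|x-y|^{-\mu}$ and $\mathcal B(g)=\mathcal B(g,g)$. This form is positive definite. The sharp HLS inequality [13] states that

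$$\mathcal B(g)\le C_\mu\|g\|_{1/\sigma}^2,\qquad C_\mu=\frac{2\pi^{\mu/2}}{2-\mu},$$

with equality for $g=(1+|x|^2)^{-2\sigma}$. By Cauchy–Schwarz,

$$\int P_u|g|\le C\sqrt{D(u)}\,\|g\|_{1/\sigma}.\tag{2.1}$$

In this notation,

$$\beta_*=\frac{\sigma}{e\,C_\mu(\pi e\,r_W^2)^{2\sigma}}.\tag{2.2}$$

**Trudinger–Moser inequalities.** For $v\in H^1$, $e^{\alpha v^2}-1$ is integrable for every $\alpha>0$. For $\alpha<4\pi$, its integral is bounded on $\{\|\nabla v\|_2\le1,\ \|v\|_2\le C\}$ [4]. Hölder's inequality gives the following consequence. If $p\ge2\sigma$, $v$ stays bounded in $H^1$, and $\alpha\|\nabla v\|_2^2\le4\pi\sigma-\delta$ with $\delta>0$, then for some $q\in[2,\infty)$

$$\big\||v|^pe^{\alpha v^2}\big\|_{1/\sigma}\le C\big(\|v\|_{p/\sigma}^p+\|v\|_q^p\big).\tag{2.3}$$

By (H1), $|f(s)|\le C_\alpha|s|^{2\sigma-1}e^{\alpha s^2}$ for $\alpha>4\pi$, and $\Phi\in C^1(H^1)$ as usual.

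We also use the Carleson–Chang bound [5]. Let $v_n\in H^1_0(B_R)$ be radially nonincreasing, with $\|\nabla v_n\|_2\le1$ and $\nabla v_n\to0$ in $L^2(B_R\setminus B_\delta)$ for every $\delta>0$. Then

$$\limsup\int_{B_R}(e^{4\pi v_n^2}-1)\le\pi eR^2.\tag{2.4}$$

**The operator $L$.** The spectral splitting $H^1=E^+\oplus E^-$ gives an equivalent Hilbert norm with $Q(u)=\|u^+\|^2-\|u^-\|^2$. Positive parts are denoted by a subscript $+$. Since $L$ is bounded below and has domain $H^2$,

$$\|z\|+\|z\|_{C^{0,1/2}}\le C\|z\|_{H^2}\le C\|z\|_2\qquad(z\in E^-).\tag{2.5}$$

Let $\Gamma=K_0(|\cdot|)/2\pi$ be the fundamental solution of $-\Delta+1$. Then

$$G(\cdot,y)=\Gamma(\cdot-y)+L^{-1}[(1-W)\Gamma(\cdot-y)].$$

The last term is a bounded continuous function of $y$ with values in $H^2$. Therefore $G$ is bounded below, and bounded away from the diagonal. The function $\mathcal R$ is continuous, invariant under simultaneous $\mathbb Z^2$-translations, and $O(\log(2+|x-y|))$. For $\nu\in L^1\cap L^2$,

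$$L^{-1}\nu=\int G(\cdot,y)\nu(y)\,dy,\qquad\|L^{-1}\nu\|_q\le C_q\|\nu\|_1\quad(2\le q<\infty).\tag{2.6}$$

**Lemma 2.1.** *Under (W), (H1) and (H2), the following hold, with constants depending on $f$ only through the bounds in (H1).*

*(i) $\Phi\ge b_0>0$ on a small sphere about $0$ in $E^+$, and nontrivial solutions are bounded away from $0$.*

*(ii) $\|u\|\le C\big(T(u)+\sqrt{D(u)}\big)+\|\Phi'(u)\|$ for all $u$.*

*Proof.* (i) Suppose $\|v\|\le\|u\|$ and $\|u\|$ is small. We have $|f(u)v|\le C|u|^{2\sigma}e^{5\pi u^2}+C|v|^{2\sigma}e^{5\pi v^2}$. So HLS and (2.3) give $D(u)+\int P|f(u)v|\le C\|u\|^{4\sigma}$. Both claims follow, since $4\sigma>2$ and solutions satisfy $\|u\|^2=\int Pf(u)(u^+-u^-)$.

(ii) Let $v=(u^+-u^-)/\|u\|$, so that $\|u\|=\Phi'(u)v+\int Pf(u)v$. For $m\ge1$, separating the cases $|v|\le m|u|$ and $|v|>m|u|$ gives

$$|f(u)v|\le mf(u)u+C|v|^{2\sigma}e^{5\pi v^2/m^2}.$$

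Fix $m$ large and apply (2.1) and (2.3). ∎

## 3. Proof of Theorem 1

The linking theorem requires a weakly continuous derivative, so we truncate $f$. For large $j\ge K$, let $F_j=F$ on $[-j,j]$ and

$$F_j(s)=F(j)\exp\int_j^s\min\Big\{\frac{f(t)}{F(t)},\frac{p_j}t\Big\}dt\quad(s>j),\qquad p_j=\max\Big\{j,\frac{jf(j)}{F(j)}\Big\}.$$

Make the corresponding change for $s<-j$, unless $F$ vanishes on the negative axis.

Then $f_j=F_j'$ is continuous and has polynomial growth. Moreover $|f_j|\le|f|$, and $sf_j/F_j\ge\min\{sf/F,j\}$ where $F>0$. So (H1) and (H2) hold uniformly in $j$, and (H3) holds uniformly for $j\ge1/\delta$. Let $\Phi_j$ be the corresponding functional, and set $\Phi_\infty=\Phi$.

**Lemma 3.1.** *If $\beta(f)>\beta_*$, there are $w\notin E^-$ and $d<\sigma/2$ with the following property. For all large $j\le\infty$, $\Phi_j\le d$ on $E^-+\mathbb R_+w$, and $\Phi_j<0$ outside a bounded subset of this set.*

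*Proof.* Translate so that $r_W=e^{2\pi\mathcal R(0,0)}$. Put

$$\phi(y)=\frac1{\pi(1+|y|^2)^2},\quad\psi(y)=1-\log(1+|y|^2),\quad\phi_\varepsilon=\varepsilon^{-2}\phi(\cdot/\varepsilon).$$

Let $w=L^{-1}\phi_\varepsilon$ and $g=Q(w)=\int\phi_\varepsilon w$. We have $\int\phi=1$, $\int\phi\psi=0$ and $\phi*\log|\cdot|=\frac12\log(1+|\cdot|^2)$. By dominated convergence, as $\varepsilon\to0$,

$$g=\frac1{2\pi}\log\frac{r_W}\varepsilon-\frac1{4\pi}+o(1),\qquad w(\varepsilon y)=g+\frac{\psi(y)}{4\pi}+o(1),\tag{3.1}$$

locally uniformly in $y$. In particular $g>0$, so $w\notin E^-$.

*Reduction to one variable.* Let $u=tw+z$ with $t\ge0$, $z\in E^-$ and $\Phi_j(u)\ge0$. Put $\zeta=\int\phi_\varepsilon z$ and $\tau=(tg+\zeta)^2/g$. Then

$$0\le Q(u)=t^2g+2t\zeta-\|z\|^2\le\tau .$$

By (2.5), $|\zeta|\le C\|z\|$. Hence $\|z\|\le Ct\sqrt g$ and $tg+\zeta=tg(1+o(1))$. Also $|z(\varepsilon y)-\zeta|\le C_R\sqrt\varepsilon\|z\|$ on $B_R$. So for fixed $R,\eta>0$ and small $\varepsilon$, independently of $t$ and $z$,

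$$u(\varepsilon y)\ge\sqrt\tau\,v(y)\quad\text{on }B_R,\qquad v:=\sqrt g+\frac{\psi-\eta}{4\pi\sqrt g}>0 .$$

Since $F_j$ is nonnegative, and nondecreasing on $[0,\infty)$,

$$2\Phi_j(u)\le\Theta_j(\tau):=\tau-\varepsilon^{4\sigma}\mathcal B\big(1_{B_R}F_j(\sqrt\tau v)\big).$$

*The bound $\Theta_\infty<\sigma$.* This is clear for $\tau<\sigma$. For $\tau\ge\sigma$ put $b=8\pi g(\tau-\sigma)$. Fix $\beta\in(\beta_*,\beta(f))$, so that $F(s)\ge\sqrt{\beta/8\pi}\,e^{4\pi s^2}/s$ for large $s$. Using $4\pi v^2\ge4\pi g+2(\psi-\eta)$ and $\sqrt{\tau/\sigma}\le e^{\tau-\sigma}$, we get, uniformly in $\tau\ge\sigma$ and on $B_R$,

$$F(\sqrt\tau v)\ge(1-o(1))\sqrt{\frac\beta{8\pi\sigma g}}\;e^{4\pi\sigma g+2\sigma(\psi-\eta)}\,e^{(1-\eta)b/2}.$$

By (3.1), $\varepsilon^2e^{4\pi g}\to r_W^2/e$. Hence

$$8\pi g\,(\Theta_\infty(\tau)-\sigma)\le b-(A-o(1))e^{(1-\eta)b},\qquad A=\frac\beta\sigma\Big(\frac{r_W^2}e\Big)^{2\sigma}\mathcal B\big(1_{B_R}e^{2\sigma(\psi-\eta)}\big).$$

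The function $e^{2\sigma\psi}$ is an HLS extremal. So by (2.2), $A\to\beta/(e\beta_*)$ as $R\to\infty$ and $\eta\to0$. Choose $R,\eta$ with $e(1-\eta)A>1$, and then fix $\varepsilon$ small. The inequality $e^x\ge ex$ now gives $\Theta_\infty(\tau)<\sigma$.

*Conclusion.* By (H2), $\Theta_j(\tau)\le\tau-a\tau^K$ for $\tau\ge1$ and large $j$, with $a>0$ independent of $j$. Thus $\Phi_j(u)\ge0$ forces $\tau\le\tau_0$ for a fixed $\tau_0$, which bounds $t$ and $z$. For large $j$ we have $\Theta_j=\Theta_\infty$ on $[0,\tau_0]$. Take $d=\frac12\max_{[0,\tau_0]}\Theta_\infty$. ∎

**Lemma 3.2.** *Let $j_n\to\infty$, where $j_n=\infty$ is allowed. Suppose $\Phi_{j_n}(u_n)\to m<\sigma/2$, $\Phi_{j_n}'(u_n)\to0$ and $\liminf\|u_n\|>0$. Then (1.1) has a nontrivial solution $u$ with $\Phi(u)\le m$.*

*Proof.* Write $f_n,F_n$ for $f_{j_n},F_{j_n}$, and $P_n,D_n,T_n$ for the corresponding quantities at $u_n$. By (H2),

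$$(1-1/K)T_n\le T_n-D_n=2m+o(1)+o(\|u_n\|).$$

By Lemma 2.1(ii), $u_n$, $T_n$ and $D_n$ are bounded. Then (H3) gives

$$\lim_{a\to\infty}\limsup_n\int_{|u_n|>a}P_nF_n(u_n)=0.\tag{3.2}$$

*The sequence does not vanish.* Suppose that $u_n\to0$ in $L^3$. By (H1), $F_n(u_n)1_{|u_n|\le a}\to0$ in $L^{1/\sigma}$ for every $a$. So $D_n\to0$ by (2.1) and (3.2), and $Q(u_n)\to2m$. Testing with $u_n^-$ gives

$$\|u_n^-\|^2\le a^{-1}T_n\|u_n^-\|_\infty+C_a\sqrt{D_n}\,\|u_n\|_2^{2\sigma-1}\|u_n^-\|_2+o(1).$$

Hence $u_n^-\to0$ and $\|u_n\|^2\to2m$.

Let $v_n=\operatorname{sgn}(u_n)(|u_n|-1)_+$. Then $v_n\to0$ in $L^2$, so $\|v_n\|^2=\|\nabla v_n\|_2^2+o(1)$ by (2.5). Moreover,

$$\|\nabla v_n\|_2^2=\int(\nabla u_n\cdot\nabla v_n+Wu_nv_n)+o(1)\le\|u_n\|\|v_n\|+o(1).$$

Thus $\limsup\|\nabla v_n\|_2^2\le2m<\sigma$. For every $\alpha>4\pi$,

$$f_n(u_n)u_n\le C|u_n|^{2\sigma}+C|v_n|^{2\sigma}e^{\alpha v_n^2}.$$

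By (2.1) and (2.3), $T_n\le C\sqrt{D_n}\to0$. Lemma 2.1(ii) then gives $u_n\to0$, a contradiction.

*Passage to the limit.* By Lions' lemma [17, Lemma 1.21], after integer translations and passing to a subsequence, $u_n\to u\ne0$ weakly and a.e. Let $\varphi_n\to\varphi$ a.e., with a uniform bound and a common compact support. We claim that

$$\int P_nf_n(u_n)\varphi_n\to\int P_uf(u)\varphi.\tag{3.3}$$

Let $\chi_a$ be a continuous cutoff, equal to $1$ on $[-a,a]$ and supported in $[-2a,2a]$. In $L^{1/\sigma}$, $(F_n\chi_{a'})(u_n)$ converges weakly and $(f_n\chi_a)(u_n)\varphi_n$ converges strongly. So their $\mathcal B$-product converges.

By Cauchy–Schwarz, removing $\chi_{a'}$ changes this product by at most $C_a(\int_{|u_n|>a'}P_nF_n(u_n))^{1/2}$. Removing $\chi_a$ then changes it by at most $CT_n/a$. Let $n\to\infty$, then $a'\to\infty$ using (3.2), and then $a\to\infty$. This proves (3.3).

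Hence $u$ solves (1.1). Fatou's lemma gives $2\Phi(u)=T(u)-D(u)\le\liminf(T_n-D_n)=2m$. ∎

*Proof of Theorem 1.* We use the Kryszewski–Szulkin linking theorem ([12], [17, Theorem 6.10]). It applies to $\frac12Q-\Psi$ when $\Psi\ge0$ is $C^1$ and weakly sequentially lower semicontinuous, and $\Psi'$ is weakly sequentially continuous. Given the geometry in Lemmas 2.1(i) and 3.1, it yields a Palais–Smale sequence at a level in $[b_0,d]$. When $E^-=\{0\}$, it is the mountain pass theorem.

For $j<\infty$, these continuity properties follow from Fatou's lemma, HLS and Rellich's theorem, because $f_j$ has polynomial growth. So there are $u_j$ with $\|\Phi_j'(u_j)\|\le1/j$ and $b_0-1/j\le\Phi_j(u_j)\le d+1/j$. Lemma 3.2 gives a nontrivial solution of energy at most $d$.

Nontrivial solutions are bounded away from $0$, and they satisfy $2\Phi\ge(1-1/K)T>0$ by Lemma 2.1. Applying Lemma 3.2 to a minimizing sequence of nontrivial solutions gives a ground state.

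If $L>0$ and $f=0$ on $(-\infty,0]$, testing with $\min\{u,0\}$ gives $u\ge0$. The strong maximum principle gives $u>0$. ∎

## 4. A necessary condition for concentration

Let $\ell_*=\sqrt{8\pi\beta_*}$. Let $\mathcal K$ be the set of nondecreasing functions $k:(0,\infty)\to(0,\ell_*]$ such that $s^{-24}k(s)$ is nonincreasing, and constant on $(0,1]$. In Sections 4–6,

$$f(s)=k(s)e^{4\pi s^2}\quad(s>0),\qquad f(s)=0\quad(s\le0),\qquad k\in\mathcal K.$$

Unless stated otherwise, constants are independent of $k$ and of the solution. Since $8\pi>24$, for $s>0$ we have

$$24\le\frac{sf'}f\le8\pi s^2+24\ \text{ a.e.},\qquad sf\ge25F,\qquad f\le k(1)s^{24}e^{4\pi s^2}.\tag{4.1}$$

From $(t/s)^{24}\le k(t)/k(s)\le1$ for $t\le s$, we get $F/f\le C$ and, as $s\to\infty$,

$$\frac{1-o(1)}{8\pi s}\le\frac{F(s)}{f(s)}\le\frac1{8\pi s}\Big(1+\frac1{8\pi s^2}+\frac C{s^4}\Big).\tag{4.2}$$

Thus $f$ satisfies (A), is strictly increasing on $(0,\infty)$, and has $\lim sfFe^{-8\pi s^2}=\beta(f)=k(\infty)^2/8\pi$.

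A *solution pair* $(k,u)$ consists of $k\in\mathcal K$ and a nontrivial solution $u$ of (1.1). For such a pair, $f(u),F(u)\in L^q$ for all $1\le q<\infty$. So $P$ is bounded and continuous, $u\in H^2\cap C^1$, and $u\to0$ at infinity. Put

$$\nu=Pf(u),\qquad N=\int\nu>0,\qquad\langle h\rangle=\frac1N\int h\nu,\qquad c=\langle u\rangle .$$

Then $Q=T=cN$ and $D=N\langle(F/f)(u)\rangle\le Q/25$. By (2.6), $\|u\|_q\le C_qN$ for $2\le q<\infty$.

**Lemma 4.1.** *Let $R>r_W$. Every open set $\Omega$ of sufficiently small area $\pi\rho^2>0$ carries a probability measure $\lambda$ such that*

$$\int G(x,y)\,d\lambda(x)\le\frac1{2\pi}\log\frac R\rho\qquad\text{for all }y.$$

*Proof.* Choose $\eta>0$ with $R'=R\sqrt{1-\eta}>r_W$. Choose $\delta>0$ such that $G(x,y)\le\frac1{2\pi}\log(R'/|x-y|)$ for $|x-y|\le3\delta$. For $|x-y|\ge\delta$ we have $G\le C_\delta$.

Suppose first that some disc $B_\delta(x_0)$ contains a compact set $Z\subset\Omega$ of area at least $(1-\eta)\pi\rho^2$. Let $\lambda$ be the equilibrium measure of $Z$. The theorems of Frostman and Pólya [16, Theorems 3.3.4 and 5.3.5] give $\int\log|x-y|\,d\lambda(x)\ge\log\operatorname{cap}Z$ for all $y$, and $\operatorname{cap}Z\ge\sqrt{|Z|/\pi}$. This proves the bound for $|y-x_0|\le2\delta$. For other $y$, the integral of $G$ is at most $C_\delta$.

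Otherwise, let $\lambda$ be normalized area measure on $\Omega$. Every disc of radius $\delta$ has $\lambda$-measure at most $1-\eta$, and $\int\log_+(\rho/|x-y|)\,d\lambda(x)\le\frac12$. So the integral of $G$ is at most $\frac{1-\eta}{2\pi}\log(R'/\rho)+C$. This suffices for small $\rho$. ∎

**Proposition 4.2.** *Consider a sequence of solution pairs, with the index omitted, such that $N\to0$ and $\limsup Q\le\sigma$. Then $c\to\infty$ and $D=(\sigma+o(1))/(8\pi c^2)$. If, in addition,*

$$Q\le\sigma+\frac{\sigma+o(1)}{8\pi c^2},\tag{4.3}$$

*then $k(c)\to\ell_*$.*

*Proof. Step 1: $\nu$ concentrates near height $c$.* Let $a\in(0,\infty]$, possibly varying along the sequence. Testing with $u_a=\min\{u_+,a\}$ gives $\|\nabla u_a\|_2^2\le\min\{aN,Q\}+CN^2$. By (2.1), (2.3) and (4.1),

$$\limsup\min\{aN,Q\}<\sigma\quad\Longrightarrow\quad\int_{u\le a}\nu\le CN^{24}.\tag{4.4}$$

If $Q$ had a subsequential limit below $\sigma$, taking $a=\infty$ would give $N\le CN^{24}$, which is impossible. So $cN=Q\to\sigma$ and $c\to\infty$.

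For fixed $\theta\in(0,1)$, (4.4) gives $\langle1_{u\le\theta c}\rangle\le CN^{23}$. Since $\langle u/c\rangle=1$ and $\theta$ is arbitrary,

$$\langle|u/c-1|\rangle=2\langle(1-u/c)_+\rangle\to0 .$$

Let $S=\{\theta c\le u\le c/\theta\}$. By (4.2) and $F/f\le C$, we have $\int_{S^c}PF(u)=o(N/c)$. Using (4.2) on $S$ and letting $\theta\to1$ gives $D=(1+o(1))N/(8\pi c)$, as claimed. For each fixed $\theta$ we also obtain

$$D\le\mathcal B(1_SF(u))+2\int_{S^c}PF(u)=\mathcal B(1_SF(u))+o(D).\tag{4.5}$$

*Step 2: transplantation to a disc.* Fix $R>r_W$. The open set $\{u>1\}$ has area $\pi\rho^2\le\|u\|_2^2\to0$. Lemma 4.1 and (2.6) give

$$1\le\int u\,d\lambda\le\frac N{2\pi}\log\frac R\rho.$$

Define $\tilde u\in H_0^1(B_R)$ as follows. On $B_\rho$, it is $1$ plus the symmetric decreasing rearrangement of $(u-1)_+$. On $B_R\setminus B_\rho$, it is $\log(R/|x|)/\log(R/\rho)$. The Dirichlet energy on the annulus is $2\pi/\log(R/\rho)\le N$.

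Testing (1.1) with $(u-1)_+$ and using (4.4) with $a=1$ gives

$$\|\nabla(u-1)_+\|_2^2\le Q-N+\int_{u\le1}\nu+C\|u\|_3^3\le Q-N+CN^3.$$

By the Pólya–Szegő inequality and (4.3),

$$\tau:=\max\{\sigma,\|\nabla\tilde u\|_2^2\}\le\sigma+\frac{\sigma+o(1)}{8\pi c^2}.$$

Apply (2.4) to $\tilde u/\sqrt\tau$. Since $|S|\to0$, we get $\limsup\int_Se^{4\pi u^2/\tau}\le\pi eR^2$.

*Step 3: conclusion.* On $S$,

$$4\pi u^2\Big(\frac1\sigma-\frac1\tau\Big)\le\frac{1+o(1)}{2\sigma\theta^2},\qquad F(u)\le\frac{(1+o(1))k(c)}{8\pi\theta^{25}c}e^{4\pi u^2}.$$

Insert these bounds in (4.5) and use the sharp HLS inequality:

$$\frac\sigma{8\pi}\le C_\mu\frac{\liminf k(c)^2}{64\pi^2\theta^{50}}\,e^{1/\theta^2}(\pi eR^2)^{2\sigma}.$$

Let $\theta\to1$ and $R\to r_W$. By (2.2), $\liminf k(c)^2\ge8\pi\beta_*=\ell_*^2$. Since $k\le\ell_*$, the proof is complete. ∎

## 5. Constant potentials

For constant $W$, we prove (4.3) without any assumption on the energy.

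**Proposition 5.1.** *Let $W=1$. For a solution pair put $M=\max u$.*

*(i) Along any sequence of solution pairs with $k(1)\to0$, we have $M\to\infty$.*

*(ii) As $M\to\infty$, uniformly over all solution pairs,*

$$c=M+O(M^{-1}),\qquad Q\le\sigma+\frac\sigma{8\pi c^2}+O(c^{-3}).$$

*Proof. Step 1: symmetry.* In this step only, constants may depend on $u$. We have $u=\Gamma*\nu>0$.

Let $\Sigma_t=\{x_1>t\}$, and let a superscript $t$ denote reflection in $\partial\Sigma_t$. Put $w_t=(u-u^t)_+1_{\Sigma_t}$ and $S_t=\{w_t>0\}$. For $x\in\Sigma_t$,

$$(P-P^t)(x)=\int_{\Sigma_t}\big(|x-y|^{-\mu}-|x^t-y|^{-\mu}\big)\big(F(u)-F(u^t)\big)(y)\,dy,$$

and the kernel is positive. On the range of $u$ we have $f(s),f'(s)\le Cs$. Testing the equation for $u-u^t$ with $w_t$ therefore gives

$$\|w_t\|^2\le C\int uw_t^2+C\mathcal B(uw_t)\le C\big(\|u\|_{L^2(S_t)}+\|u\|_{L^2(S_t)}^2\big)\|w_t\|^2.$$

So $w_t=0$ whenever $\|u\|_{L^2(S_t)}$ is small, and in particular for large $t$.

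Let $t_0$ be the least number such that $w_t=0$ for all $t\ge t_0$. It is finite because $u>0$ decays. In $\Sigma_{t_0}$ we have $u\le u^{t_0}$, and hence $\nu\le\nu^{t_0}$. By the strong maximum principle, either $u\equiv u^{t_0}$ or $u<u^{t_0}$ there. In the second case $1_{S_t}\to0$ a.e. as $t\to t_0$, which contradicts the choice of $t_0$.

The same argument applies in every direction. All the symmetry lines pass through the centroid of $\{u>M/2\}$. So, after a translation, $u$ is radial and nonincreasing.

Consequently $P$, $\nu$ and $U:=\nu/u$ are radial and nonincreasing, and $U\to0$ at infinity. With $N(r)=\int_{B_r}\nu$,

$$-2\pi ru'(r)=N(r)-\int_{B_r}u=\int_{B_r}(U-1)u,\qquad\int u=N.\tag{5.1}$$

It follows that $U(0)>1$ and that $u'<0$ for $r>0$.

*Step 2: a local Pohozaev inequality.* Set

$$I(r)=-\int_{B_r}P\,x\cdot\nabla F(u),\qquad J(r)=\int_{B_r}P\,\big(F(u)-F(u(r))\big).$$

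Let $\mathcal E(a,b)=\mathcal B(1_{B_a},1_{B_b})$ and

$$h(a,b)=a\,\partial_a\mathcal E(a,b)=2\pi a^2b^2\int_{B_1}|ae_1-by|^{-\mu}dy.$$

By homogeneity, $h(a,b)+h(b,a)=4\sigma\mathcal E(a,b)$. The identity

$$|ae_1-by|^2-|be_1-ay|^2=(a^2-b^2)(1-|y|^2)$$

then shows that $h(a,b)\ge2\sigma\mathcal E(a,b)$ for $a\le b$.

Write $F(u)=\int_0^\infty1_{B_b}\,d\lambda(b)$, where $d\lambda(b)=-dF(u(b))$. Then $I(r)$ and $J(r)$ are the integrals of $h$ and $\mathcal E$ over $(0,r)\times(0,\infty)$ against $\lambda\otimes\lambda$. Use symmetry on $(0,r)^2$ and the last inequality on the rest. This gives $I(r)\ge2\sigma J(r)$ and $I(\infty)=2\sigma D$.

Multiplying $(ru')'=r(u-\nu)$ by $2\pi ru'$ and integrating gives

$$\pi r^2(u'^2-u^2)+\int_{B_r}u^2=I(r).$$

The first term tends to $0$ along some sequence $r\to\infty$. Also, (5.1) gives $N(r)\ge-2\pi ru'$, so $(N(r)^2)'\ge4\pi I'(r)$. Therefore

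$$\|u\|_2^2=2\sigma D,\qquad N(r)^2\ge8\pi\sigma J(r),\qquad N^2\ge8\pi\sigma D.\tag{5.2}$$

*Step 3: universal bounds.* Since $u>0$ and $-\Delta u\ge(U(1)-1)u$ in $B_1$, we have $U(1)\le1+\lambda_1(B_1)<7$. By (5.2), (4.1) and $F/f\le C$,

$$\|u\|_2^2\le2D\le CN(1)+\tfrac{14}{25}\|u\|_2^2.$$

On the other hand, $u=\Gamma*\nu\ge N(1)/C$ on $B_1$. Hence $N(1)+\|u\|_2+D\le C$, and (5.1) gives

$$u(r)\le C\log(e/r)\qquad(r\le1).\tag{5.3}$$

If $M\le M_0$, then $F(u)\le C_{M_0}k(1)u^2$. So $P\le C_{M_0}k(1)$ and $1<U(0)\le C_{M_0}k(1)^2$. This proves (i).

*Step 4: a lower bound for $N(r)$.* From now on $M$ is large. Use $\xi=M-u(r)$ as the radial variable. On $[M-1,M]$ we have $f'/f\le\Lambda:=8\pi M+24/(M-1)$. Since $dJ/d\xi=f(u(r))\int_{B_r}P$, for $0<\xi\le1$ we obtain

$$\sqrt{8\pi\sigma J}\le N(r)=\int_{B_r}P\,\big(f(u)-f(u(r))\big)+\frac{dJ}{d\xi}\le\Lambda J+\frac{dJ}{d\xi}.$$

This is a linear differential inequality for $\sqrt J$. It gives $\sqrt J\ge\sqrt{8\pi\sigma}\,\Lambda^{-1}(1-e^{-\Lambda\xi/2})$. By (5.2) and the monotonicity of $N(r)$,

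$$N(r)\ge\frac\sigma M\big(1-e^{-4\pi M\xi}-CM^{-2}\big)\qquad\text{for all }r>0.$$

Define $r_0$ by $\xi(r_0)=1/M$, and put $r_1=M^{-3}$. By (5.3), $r_0\le Ce^{-M/C}<r_1$ and $u(r_1)<M/2$. For $r\le r_1$ we have $\int_{B_r}u\le\pi M^{-5}$. So (5.1) yields

$$\frac{d\log r}{d\xi}\le\frac{2\pi M}\sigma\big(1+Ce^{-4\pi M\xi}+CM^{-2}\big)\qquad(r_0\le r\le r_1).\tag{5.4}$$

Integrating, and using $\xi\le M$, we get $(r/r_0)^{2\sigma}\le Ce^{4\pi M\xi}$ on this interval.

*Step 5: a pointwise bound for $\nu$.* For $r\le r_0$ we have $N(r)\ge(r/r_0)^2N(r_0)$. Integrating (5.1) gives $1/M\ge N(r_0)/4\pi-Mr_0^2/4$, so $N(r_0)\le C/M$.

On $B_{r_0}$, (4.1) and (4.2) give $f(u)\ge f(M)/C$ and $F(u)\ge f(M)/(CM)$. Hence $N(r_0)\ge r_0^{4\sigma}f(M)^2/(CM)$, and so $r_0^{2\sigma}f(M)\le C$. With Step 4, on $[r_0,r_1]$,

$$r^{2\sigma}f(u)\le Ce^{4\pi M\xi}\frac{f(u)}{f(M)}\le C\min\{1,u\}^{24}e^{-4\pi u\xi}.$$

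By (2.1), $\pi r^2P(r)\le\int_{B_r}P\le C\sqrt D\,r^{2\sigma}$. Also $\sqrt D\le C\min\{1,N\}$ by Steps 2 and 3. Therefore

$$r^2\nu(r)\le C\min\{1,N\}\,\min\{1,u\}^{24}\,e^{-4\pi u\xi}\qquad(r_0\le r\le r_1).\tag{5.5}$$

At $r_1$ this gives $U(r_1)\le CM^6\sup_{s>0}s^{23}e^{-2\pi Ms}\le CM^{-17}$. Since $U$ is nonincreasing and $\int u=N$,

$$\langle1_{|x|>r_1}\rangle\le CM^{-17}.\tag{5.6}$$

By (5.4) and (5.5), on the annulus $r_0\le r\le r_1$ the measure $\nu\,dx/N$ is bounded by $CM\min\{1,u\}^{24}e^{-4\pi u\xi}\,d\xi$. Integrate separately over $u<M/2$ and $u\ge M/2$. Together with (5.6) and $\xi\le1/M$ on $B_{r_0}$, this gives

$$\langle1_{u<M/2}\rangle\le CM^{-17},\qquad\langle(M-u)^2\rangle\le CM^{-2}.\tag{5.7}$$

In particular, $c=M+O(M^{-1})$ and $\langle(u-c)^2\rangle\le CM^{-2}$.

*Step 6: the bound for $Q$.* On $[M/2,M]$, expand the upper bound in (4.2) to first order about $c$. The remainder is $O(M^{-3}(u-c)^2+M^{-5})$, and $\langle u-c\rangle=0$. By (5.7) and $F/f\le C$,

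$$\frac{8\pi D}N=8\pi\Big\langle\frac Ff(u)\Big\rangle\le\frac1c+\frac1{8\pi c^3}+CM^{-5}.$$

The function $\Gamma*\Gamma$ is positive. Its Fourier transform is $(1+|\cdot|^2)^{-2}$, so it is Lipschitz and equals $1/4\pi$ at $0$. By (5.2) and (5.6),

$$2\sigma D=\|u\|_2^2=\iint(\Gamma*\Gamma)(x-y)\nu(x)\nu(y)\ge\frac{N^2}{4\pi}(1-CM^{-3}).$$

The last two inequalities give $Q=cN\le\sigma+\sigma/(8\pi c^2)+CM^{-3}$. ∎

## 6. Proof of Theorem 2

If $W$ is constant, the substitution $x\mapsto x/\sqrt W$ replaces $W$ by $1$ and $f$ by $W^{-\sigma}f$. Since $\beta_*(W)=W^{2\sigma}\beta_*(1)$, we may assume $W=1$. In this case let $\mathcal S$ be the set of all solution pairs. For nonconstant $W$, let $\mathcal S$ be the set of solution pairs with $\Phi(u)\le\sigma/2$.

**Claim.** *Along any sequence in $\mathcal S$ with $k(1)\to0$ or $c\to\infty$, we have $c\to\infty$ and $k(c)\to\ell_*$.*

Suppose $W=1$. Either hypothesis gives $M\to\infty$, by Proposition 5.1(i) or because $c\le M$. Proposition 5.1(ii) gives (4.3) and $N=Q/c\to0$. So Proposition 4.2 applies.

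In the other case, $Q\le\sigma+D\le\sigma+Q/25$. So $Q$ is bounded, and $\|u\|$ is bounded by Lemma 2.1(ii). If $c\to\infty$, then $N=Q/c\to0$. If $k(1)\to0$, then for every $a>0$, (2.1) and (4.1) give

$$N\le Q/a+\int_{u\le a}\nu\le C/a+C_ak(1),$$

so again $N\to0$. Hence $D\le CN\to0$ and $\limsup Q\le\sigma$. The first part of Proposition 4.2 turns $Q\le\sigma+D$ into (4.3), and the second part proves the Claim.

Now put $\ell=\sqrt{8\pi\beta}\le\ell_*$. If $\ell<\ell_*$, the Claim shows that $k(s)=\ell\min\{1,s/S\}^{24}$ occurs in no pair of $\mathcal S$ when $S$ is large. This is the explicit example.

The following construction also covers $\ell=\ell_*$. Write $\bar c=\max\{1,c\}$, and for $t\ge1$ set

$$\omega(t)=\inf\Big(\{\ell\}\cup\{k(\bar c):(k,u)\in\mathcal S,\ \bar c\ge t\}\Big).$$

This function is nondecreasing. By the Claim, $\omega(1)>0$ and $\omega(t)\to\ell$ as $t\to\infty$. Define

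$$k(t)=\frac t{1+t}\,\inf_{s\ge1}\omega(s)\max\{1,t/s\}\quad(t\ge1),\qquad k(t)=k(1)t^{24}\quad(t<1).$$

On $[1,\infty)$, $k$ is nondecreasing, $k(t)/t^2$ is nonincreasing, $0<k<\omega$, and $k(t)\to\ell$. So $k\in\mathcal K$ and $\beta(f)=\beta$. If $(k,u)$ belonged to $\mathcal S$, we would have $k(\bar c)\ge\omega(\bar c)>k(\bar c)$, which is impossible. ∎

## 7. Proof of Theorem 3

We follow the level-comparison scheme used in [1]. Let $Q^\varepsilon,\Phi^\varepsilon$ correspond to $V(\varepsilon x)$, on the Hilbert space $\{Q^\varepsilon<\infty\}$. Let $Q_a$ correspond to a constant potential $a>0$. Let $m_\varepsilon$ and $m(a)$ be the respective levels $\inf_{u_+\ne0}\max_{t\ge0}\Phi(tu)$. Put $\Psi=\frac12(T-D)$.

Since $f$ is nondecreasing and (H2) holds, $T(tv)/t^2$ and $\Psi(tv)$ are nondecreasing in $t$, and strictly increasing where positive. So nontrivial solutions have energy at least the corresponding level. Scaling $v$ down to the Nehari set also shows that

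$$v\ne0,\quad Q_a(v)\le T(v)\quad\Longrightarrow\quad m(a)\le\Psi(v),\tag{7.1}$$

with strict inequality if $Q_a(v)<T(v)$. The mountain pass theorem gives Palais–Smale sequences at positive levels not exceeding $m_\varepsilon$ and $m(a)$, respectively.

By Lemma 3.1, $m(V_0)<\sigma/2$. Compactly supported test functions centred at a minimum of $V(\varepsilon\,\cdot)$ give $m(V_0)\le m_\varepsilon\to m(V_0)$. Moreover $m(V_\infty)>m(V_0)$. Otherwise Lemma 3.2 would give a solution $v$ for $V_\infty$ with $\Psi(v)\le m(V_0)$, contradicting the strict form of (7.1) with $a=V_0$.

*Limits.* Let $\varepsilon_n$ be constant or tend to $0$. Suppose that $\Phi^{\varepsilon_n}(u_n)\to m\in(0,\sigma/2)$ and that the derivatives tend to $0$. By (H2), $Q^{\varepsilon_n}(u_n)$ and $T(u_n)$ are bounded. The negative parts of $u_n$ tend to $0$.

If $u_n\to0$ in $L^3$, then as in Lemma 3.2 we get $D(u_n)\to0$, hence $\limsup\|\nabla u_n\|_2^2<\sigma$, hence $T(u_n)\to0$ and $m=0$. This is a contradiction. So along a subsequence, $v_n=u_n(\cdot+y_n)\rightharpoonup v\ge0$ with $v\ne0$. Fatou's lemma gives $\Psi(v)\le m$.

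If $\varepsilon_n$ is constant and $y_n$ is bounded, we may take $y_n=0$, and $v$ is a solution by (3.3).

Otherwise, along a subsequence, either $|\varepsilon_ny_n|\to\infty$, or $\varepsilon_n\to0$ and $\varepsilon_ny_n\to x_0$. Put $a=V_\infty$ or $a=V(x_0)$, respectively. Test with $\varphi\min\{(v_n)_+,b\}$, where $0\le\varphi\in C_c^\infty$. Pass to the limit by (3.3) and lower semicontinuity, and then let $b\to\infty$ and $\varphi\uparrow1$. This gives $Q_a(v)\le T(v)$.

*Existence.* For small $\varepsilon$, $m_\varepsilon<\min\{\sigma/2,m(V_\infty)\}$. By (7.1), the points $y_n$ associated with a Palais–Smale sequence stay bounded. We obtain a ground state, which is positive by the maximum principle.

*Concentration.* Apply the above to ground states with $\varepsilon_n\to0$. Then (7.1) forces $a=V_0$, $Q_{V_0}(v)=T(v)$ and $\Psi(v_n)\to\Psi(v)$. In particular $\varepsilon_ny_n\to x_0$ with $V(x_0)=V_0$.

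Fatou's lemma applies to both terms of $2K\Psi=(K-1)T+(T-KD)$, so $T(v_n)\to T(v)$. Since $Q_{V_0}(v_n)\le T(v_n)$, it follows that $v_n\to v$ in $H^1$. Hence $P_{v_n}$ is bounded in $L^\infty$, and $f(v_n)$ converges in $L^q$ for large $q$.

The bound $v_n\le C(-\Delta+V_0)^{-1}f(v_n)$ shows that $v_n\to0$ at infinity, uniformly in $n$. Since $v\ne0$, the maximum points of $v_n$ stay bounded. Therefore $V(\varepsilon_nx_{\varepsilon_n})\to V_0$.

*Optimality.* Let $f$ be as in Theorem 2(b) for $W=V_0$. A nontrivial solution $u$ with $\Phi^\varepsilon(u)\le\sigma/2$ is positive, so $Q_{V_0}(u)<T(u)$. By (7.1), $m(V_0)<\sigma/2$. Lemma 3.2 then gives a nontrivial solution for $W=V_0$, a contradiction. ∎

## References

1. C. O. Alves, D. Cassani, C. Tarsi, M. Yang, *Existence and concentration of ground state solutions for a critical nonlocal Schrödinger equation in $\mathbb R^2$*, J. Differential Equations 261 (2016).
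2. N. Ackermann, *On a periodic Schrödinger equation with nonlocal superlinear part*, Math. Z. 248 (2004).
3. Adimurthi, O. Druet, *Blow-up analysis in dimension 2 and a sharp form of Trudinger–Moser inequality*, Comm. Partial Differential Equations 29 (2004).
4. D. M. Cao, *Nontrivial solution of semilinear elliptic equation with critical exponent in $\mathbb R^2$*, Comm. Partial Differential Equations 17 (1992).
5. L. Carleson, S.-Y. A. Chang, *On the existence of an extremal function for an inequality of J. Moser*, Bull. Sci. Math. 110 (1986).
6. D. G. de Figueiredo, J. M. do Ó, B. Ruf, *On an inequality by N. Trudinger and J. Moser and related elliptic equations*, Comm. Pure Appl. Math. 55 (2002).
7. D. G. de Figueiredo, O. H. Miyagaki, B. Ruf, *Elliptic equations in $\mathbb R^2$ with nonlinearities in the critical growth range*, Calc. Var. Partial Differential Equations 3 (1995).
8. D. G. de Figueiredo, B. Ruf, *Existence and non-existence of radial solutions for elliptic equations with critical exponent in $\mathbb R^2$*, Comm. Pure Appl. Math. 48 (1995).
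9. M. Flucher, *Extremal functions for the Trudinger–Moser inequality in 2 dimensions*, Comment. Math. Helv. 67 (1992).
10. J. Gao, *Sharp concentration levels and extremal functions for a planar Choquard-type Trudinger–Moser inequality*, arXiv:2610.25313 (2026).
11. S. Ibrahim, N. Masmoudi, K. Nakanishi, F. Sani, *Sharp threshold nonlinearity for maximizing the Trudinger–Moser inequalities*, J. Funct. Anal. 278 (2020).
12. W. Kryszewski, A. Szulkin, *Generalized linking theorem with an application to a semilinear Schrödinger equation*, Adv. Differential Equations 3 (1998).
13. E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
14. L. Ma, L. Zhao, *Classification of positive solitary solutions of the nonlinear Choquard equation*, Arch. Ration. Mech. Anal. 195 (2010).
15. D. Qin, X. Tang, *On the planar Choquard equation with indefinite potential and critical exponential growth*, J. Differential Equations 285 (2021).
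16. T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
17. M. Willem, *Minimax Theorems*, Birkhäuser, 1996.
18. L. Zhang, F. Liao, X. Tang, D. Qin, *Ground states for singularly perturbed planar Choquard equation with critical exponential growth*, J. Nonlinear Model. Anal. 5 (2023), 247–271.
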